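\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Th}{Theorem}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\MOM}[1]{\mathrm{MOM}_{K}\big(#1\big)}
\newcommand{\fmom}{\widehat f_{\mathrm{MOM},K}}

\begin{document}

\title{Risk bounds for MOM minimizers\\ via a leave-one-out argument}
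\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the excess risk bound of Lecu\'e, Lerasle and Mathieu for median-of-means (MOM) minimizers on heavy-tailed and corrupted datasets, with the announced constants and confidence level. It rests on one observation: the function having the most bad blocks is unchanged when one of its good blocks is removed. This reduces the deviations of MOM estimators directly to those of the empirical mean, with no smoothing of indicators and no symmetrization or contraction over blocks. We also make explicit a property of classification losses on which the result tacitly relies.
\end{abstract}

\section{Introduction}

Robust learning theory looks for procedures that remain reliable when the data have few moments and contain outliers. Empirical risk minimization (ERM) with an unbounded loss, such as the hinge or the logistic loss, can be ruined by one corrupted observation. Lecu\'e, Lerasle and Mathieu \cite{LLM} proposed to minimize instead a median-of-means estimator of the risk \cite{NY,JVV,AMS}: the $N$ data are split into $K$ blocks and the criterion is the median of the $K$ empirical risks. Their main result \cite[Theorem~2]{LLM} is that, under a second moment assumption and with fewer than $K/4$ outliers, this \emph{MOM minimizer} has an excess risk of order $\cR(F)/N+\sqrt{K/N}$ with exponentially large probability. Here $\cR(F)$ is the Rademacher complexity of the class $F$. This article gives a simpler proof of that result.

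Call a block \emph{bad} for $f$ if the empirical risk of $f$ on this block underestimates its risk by more than some level $x$. The problem is to control $W$, the largest number of bad blocks of any $f\in F$. This variable concentrates by the bounded difference inequality, so the difficulty is to bound $\E W$. In \cite{LLM}, following the small ball method \cite{KM}, the indicator of a bad block is replaced by a Lipschitz function. The resulting process is centered and symmetrized with one random sign per block, the Lipschitz function is removed by contraction, and a second symmetrization turns the signs on blocks into signs on observations. The shortest variant we know is due to Lugosi and Mendelson \cite[end of the proof of Theorem~2]{LM2}, after \cite{LM1}. It bounds the indicator by an absolute value and then goes through the same three steps: symmetrization, contraction and change of signs. Accounts and extensions of these techniques are given in \cite{Lerasle,Minsker,OR}. A different route, under a covering condition, uses two ghost samples, a discretization and a permutation argument \cite{HP}.

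Our approach needs none of these steps. Consider the function with the most bad blocks. If a block is good for it, the same function is selected when this block is left out, and the latter selection is independent of the block. On its good blocks, the selected function therefore fluctuates no more than a fixed function would, and these blocks cannot make up for the bad ones. Thus many bad blocks force a large deviation of the plain empirical mean, whose expectation is known from the analysis of ERM. The whole argument is contained in inequality~\eqref{eq:key} below.

That an optimum survives the removal of an inactive observation is an old principle. It underlies the leave-one-out bound for support vector machines \cite[Chapter~10]{Vapnik} and the sampling lemma of \cite{GW}, and it is close to the self-bounding property \cite[Section~3.3]{BLM}. We have not found it applied to MOM processes before. The reduction to $W$ and its concentration are standard; we use them as in \cite{LM2,LLM}.

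Section~\ref{sec:Setting} recalls the estimator and the assumptions. The results are stated in Section~\ref{sec:Results} and proved in Section~\ref{sec:Proofs}. The annex, which is not needed for the proofs, shows why the Lipschitz assumption of \cite{LLM} has to be read with some care.

\section{Setting}\label{sec:Setting}

\subsection{Binary classification}
Let $(X,Y)$ have distribution $P$ on $\cX\times\{-1,1\}$ and write $Pg=\E g(X,Y)$. Let $F$ be a class of real valued functions on $\cX$. Each $f\in F$ has a loss $\ell_f(x,y)$ and a risk $R(f)=P\ell_f$. As in \cite{LLM}, $f^*$ denotes a minimizer of $R$ over $F$. Convexity of $F$ or of the loss will play no role. For a real number $z$, we set $z_+=\max(z,0)$ and $z_-=\max(-z,0)$.

\subsection{Corrupted datasets}
The indices of the dataset $(X_i,Y_i)_{i=1}^N$ are split into two fixed but unknown sets $\cI$ and $\cO$. Data indexed by $\cI$ are i.i.d.\ with distribution $P$, and those indexed by $\cO$ are arbitrary. Fix a partition $B_1,\ldots,B_K$ of $\{1,\ldots,N\}$ into blocks of size $N/K$ and let
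\[
P_{B_k}g=\frac KN\sum_{i\in B_k}g(X_i,Y_i),\qquad \MOM{g}=\mathrm{median}\pa{P_{B_1}g,\ldots,P_{B_K}g}\enspace.
\]
A median is a number $m$ such that at least $K/2$ of the values are $\le m$ and at least $K/2$ are $\ge m$. Our results hold for all choices of the median simultaneously. The MOM minimizer is
\[
\fmom\in\argmin_{f\in F}\MOM{\ell_f}\enspace.
\]
The clean blocks are indexed by $\cK=\{k:B_k\cap\cO=\emptyset\}$ and their union is $\cJ=\bigcup_{k\in\cK}B_k$. At most $|\cO|$ blocks are not clean.

\subsection{Main assumptions}
The three assumptions below are those of \cite{LLM}. The $\epsilon_i$ are independent uniform signs, independent of the data.

\begin{Assumption}\label{Ass:L2}
$\E f(X)^2\le\theta_2^2$ for every $f\in F$.
\end{Assumption}

\begin{Assumption}\label{Ass:Rad}
$\displaystyle\cR(F):=\max_{A\in\{\cI,\cJ\}}\E\sup_{f\in F}\sum_{i\in A}\epsilon_if(X_i)<\infty$.
\end{Assumption}

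\begin{Assumption}\label{Ass:Lip}
$|\ell_f(x,y)-\ell_{f'}(x,y)|\le L|f(x)-f'(x)|$ for all $f,f'\in F$ and all $(x,y)$.
\end{Assumption}

The proof in \cite{LLM} also bounds $\Var(\ell_f)$ by a multiple of $L^2\E f(X)^2$. This tacitly compares $f$ with the zero function, whose loss is a constant $c$:
\begin{equation}\label{eq:norm}
|\ell_f(x,y)-c|\le L|f(x)|\qquad\text{for all $f\in F$ and all $(x,y)$}\enspace.
\end{equation}
Property \eqref{eq:norm} is automatic for Lipschitz classification losses. Indeed, let $\ell_f(x,y)=\bar\ell(f(x),y)$, where $\bar\ell(\cdot,y)$ is $L$-Lipschitz and $\bar\ell(u,y)<\bar\ell(u,-y)$ when $yu>0$, which is the sign condition imposed on convex relaxations in \cite[Section~2.1]{LLM}. Letting $u\to0$ from both sides gives $\bar\ell(0,1)=\bar\ell(0,-1)$, hence \eqref{eq:norm}. For example, $c=1$ for the hinge loss and $c=\log2$ for the logistic loss. Taken literally, however, Assumption~\ref{Ass:Lip} allows one to add an arbitrary function of $x$ to the loss, and the bound of \cite{LLM} is then false (Proposition~\ref{prop:counter}).

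Finally, we adopt the usual measurability convention that $F$ has a countable subset $F_0$ such that every $f\in F$ is the pointwise limit of a sequence in $F_0$.

\section{Theoretical guarantees}\label{sec:Results}

Throughout this section, $N>K>4|\cO|$ and $\Delta=1/4-|\cO|/K$. We first compare the uniform deviations of MOM estimators on a class $\cG$ with the expected deviation of the empirical mean,
\[
D(\cG)=\E\sup_{g\in\cG}\frac1N\sum_{i\in\cJ}\big(Pg-g(X_i,Y_i)\big)\ge0\enspace.
\]

\begin{Th}\label{thm:unif}
Let $\cG$ be a countable class of functions with $\Var(g(X,Y))\le\sigma^2$ for all $g\in\cG$. With probability at least $1-\exp(-2\Delta^2K)$,
\[
\sup_{g\in\cG}\pa{Pg-\MOM{g}}\le4D(\cG)+2\sigma\sqrt{\frac KN}\enspace.
\]
\end{Th}

The proof is in Section~\ref{sec:ProofUnif}. Bounds of this form are known with unspecified constants; see the discussion of \cite{LLM,LM2} in \cite[Section~2.2]{Minsker}. The proof given here involves no random signs, and its only outside tool is the bounded difference inequality. The risk bound for MOM minimizers follows.

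\begin{Th}\label{thm:MOM}
Suppose that Assumptions~\ref{Ass:L2}, \ref{Ass:Rad} and \ref{Ass:Lip} hold, and let $\sigma^2=\sup_{f\in F}\Var(\ell_f(X,Y))$. With probability at least $1-2\exp(-2\Delta^2K)$,
\begin{equation}\label{eq:general}
R(\fmom)\le\inf_{f\in F}R(f)+\frac{8L\cR(F)}N+4\sigma\sqrt{\frac KN}\enspace.
\end{equation}
For a loss satisfying \eqref{eq:norm}, one has $\sigma\le L\theta_2$ and, on the same event,
\begin{equation}\label{eq:main}
R(\fmom)\le\inf_{f\in F}R(f)+4L\max\pa{\frac{4\cR(F)}N,\,2\theta_2\sqrt{\frac KN}}\enspace.
\end{equation}
\end{Th}

The proof is in Section~\ref{sec:ProofMOM}. Inequality \eqref{eq:main} is the conclusion of \cite[Theorem~2]{LLM}, with the same constants, confidence level and number of outliers. Symmetrization and contraction are used only in the textbook bound \eqref{eq:ERM} on the empirical mean, which is already needed to analyze ERM with a bounded Lipschitz loss \cite{BM}.

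\begin{Remark}[Constants]
The computations in \cite[Section~6.2]{LLM} use the levels $8L\max(\theta_2\sqrt{K/N},4\cR(F)/N)$ for the class and $2L\theta_2\sqrt{2eK/N}$ for $f^*$. Their sum exceeds the residual term in \eqref{eq:main}, so the present proof also justifies the announced constants. The residual term in \eqref{eq:general} remains below this sum if one only knows the cruder estimate $\sigma^2\le2L^2\theta_2^2$ used there.
\end{Remark}

\section{Proofs}\label{sec:Proofs}

We use two classical facts.
\begin{itemize}
\item[(a)] \emph{Bounded differences} \cite[Theorem~6.2]{BLM}. If a function $W$ of $n$ independent random elements changes by at most $1$ when one of them is modified, then $\bP(W\ge\E W+u)\le\exp(-2u^2/n)$ for all $u>0$.
\item[(b)] \emph{Symmetrization and contraction} \cite[Chapter~4]{LT}, in the form of \cite[Lemmas~26.2 and~26.9]{SSBD}. Under Assumption~\ref{Ass:Lip},
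\begin{equation}\label{eq:ERM}
\E\sup_{f\in F_0}\sum_{i\in\cJ}\big(P\ell_f-\ell_f(X_i,Y_i)\big)\le2\,\E\sup_{f\in F_0}\sum_{i\in\cJ}\epsilon_i\ell_f(X_i,Y_i)\le2L\cR(F)\enspace.
\end{equation}
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:unif}}\label{sec:ProofUnif}

Let $x=4D(\cG)+2\sigma\sqrt{K/N}$. We may assume $0<x<\infty$: if $x=0$, every clean block has $P_{B_k}g=Pg$ almost surely, and the claim is clear. For $k\in\cK$ and $g\in\cG$, set
\[
Z_k(g)=Pg-P_{B_k}g,\qquad S(g)=\sum_{k\in\cK}I\{Z_k(g)>x\},\qquad W=\max_{g\in\cG}S(g)\enspace.
\]
Fix an enumeration of $\cG$. Let $\hat g$ be the first maximizer of $S$, and let $\hat g_k$ be the first maximizer of the same sum with its $k$-th term left out. They exist because these sums take finitely many values.

If $Z_k(\hat g)\le x$, leaving out the $k$-th term does not change the sum at $\hat g$ and does not increase it anywhere else, so $\hat g_k=\hat g$. It follows that, in all cases,
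\begin{equation}\label{eq:key}
x\,I\{Z_k(\hat g)>x\}\le Z_k(\hat g)+Z_k(\hat g_k)_-\enspace.
\end{equation}
Indeed, this is obvious when $Z_k(\hat g)>x$, and otherwise the right-hand side equals $Z_k(\hat g)_+\ge0$.

Now $\hat g_k$ is independent of the data in $B_k$, and each $Z_k(g)$ is centered with variance at most $\sigma^2K/N$. Hence
\[
\E\big[Z_k(\hat g_k)_-\big]\le\sup_{g\in\cG}\E\big[Z_k(g)_-\big]=\frac12\sup_{g\in\cG}\E|Z_k(g)|\le\frac\sigma2\sqrt{\frac KN}\enspace.
\]
Summing \eqref{eq:key} over $k\in\cK$ and taking expectations gives
\[
x\,\E W\le\E\sup_{g\in\cG}\sum_{k\in\cK}Z_k(g)+\frac{K\sigma}2\sqrt{\frac KN}=K\pa{D(\cG)+\frac\sigma2\sqrt{\frac KN}}=\frac{Kx}4\enspace,
\]
that is, $\E W\le K/4$.

Modifying one of the $|\cK|\le K$ clean blocks changes $W$ by at most $1$. By (a), with probability at least $1-\exp(-2\Delta^2K)$,
\[
W<\frac K4+\Delta K=\frac K2-|\cO|\enspace.
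\]
On this event, for every $g\in\cG$, fewer than $K/2$ blocks, clean or not, satisfy $P_{B_k}g<Pg-x$. Therefore $\MOM{g}\ge Pg-x$.\qed

\subsection{Proof of Theorem~\ref{thm:MOM}}\label{sec:ProofMOM}

Apply Theorem~\ref{thm:unif} to $\{\ell_f:f\in F_0\}$, for which $D\le2L\cR(F)/N$ by \eqref{eq:ERM}, and to the singleton $\{-\ell_{f^*}\}$, for which $D=0$. With probability at least $1-2\exp(-2\Delta^2K)$, for all\footnote{To pass from $F_0$ to $F$, let $f_n\to f$ pointwise. The sequence is bounded in $L^2$ by Assumption~\ref{Ass:L2}, so it also converges in $L^1$. By Assumption~\ref{Ass:Lip}, the risk, the block means and hence their smallest median all pass to the limit.} $f\in F$,
\begin{align*}
R(f)&\le\MOM{\ell_f}+\frac{8L\cR(F)}N+2\sigma\sqrt{\frac KN}\enspace,\\
\MOM{\ell_{f^*}}&\le R(f^*)+2\sigma\sqrt{\frac KN}\enspace.
\end{align*}
For $f=\fmom$ one has $\MOM{\ell_f}\le\MOM{\ell_{f^*}}$, which proves \eqref{eq:general}. Under \eqref{eq:norm} and Assumption~\ref{Ass:L2}, $\Var(\ell_f)\le P(\ell_f-c)^2\le L^2\theta_2^2$. Then \eqref{eq:main} follows from \eqref{eq:general} and $a+b\le2\max(a,b)$.\qed

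\section{Annex}

\subsection{The role of property \eqref{eq:norm}}

We check that \eqref{eq:main} cannot hold, whatever the numerical constants, if nothing ties the variance of the loss to $L\theta_2$.

\begin{Prop}\label{prop:counter}
For each odd $K\ge3$, there is a problem with $N=K^2$ and no outliers in which Assumptions~\ref{Ass:L2}, \ref{Ass:Rad} and \ref{Ass:Lip} hold with $L=1$, $\theta_2=\sqrt2$ and $\cR(F)/N\le\sqrt{K+1}/K$, while the excess risk of $\fmom$ tends in probability to $1-1/\sqrt2$ as $K\to\infty$.
\end{Prop}

\begin{proof}
Let $Y$ be a uniform sign, $G\sim\cN(0,I_K)$ and $U\sim\cN(0,1)$, all independent. Let $e_1$ be the first basis vector of $\R^K$, $V=Y(e_1+G)$ and $X=(V,U)$. For $x=(v,u)$ and a constant $M>0$, take
\[
F=\{f_t:x\mapsto\inr{t,v}\;:\;\norm{t}_2\le1\},\qquad\ell_f(x,y)=-yf(x)+Mu\enspace.
\]
Then $L=1$, $\E f_t(X)^2=t_1^2+\norm{t}_2^2\le2$ and $\cR(F)=\E\norm{\sum_i\epsilon_iV_i}_2\le\sqrt{N(K+1)}$. The excess risk of $f_t$ is $1-t_1$.

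Write $\bar U_k$ and $\bar G_k$ for the averages on $B_k$, so that $P_{B_k}\ell_{f_t}=M\bar U_k-\inr{t,e_1+\bar G_k}$. The $\bar U_k$ are almost surely distinct; let $\kappa$ be the index of their median. Choose $M$ so large that, with probability at least $1-1/K$,
\[
M\min_{j\ne k}|\bar U_j-\bar U_k|>2\max_k\norm{e_1+\bar G_k}_2\enspace.
\]
On this event, $B_\kappa$ is the median block for every $t$, so $\fmom=f_{\hat t}$ with $\hat t=(e_1+\bar G_\kappa)/\norm{e_1+\bar G_\kappa}_2$. Since $\kappa$ is independent of $(\bar G_k)_k$, we have $\bar G_\kappa\sim\cN(0,I_K/K)$. In probability, its first coordinate tends to $0$ and its norm tends to $1$. Thus $\hat t_1\to1/\sqrt2$.
\end{proof}

\end{document}
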